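\documentclass[12pt,twoside]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\widehat{\beta}}
\newcommand{\dt}{\partial_t}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\begin{center}
{\huge A short proof of the vanishing diffusion\\[0.1cm]
limit for the viscous\\[0.3cm]
Cahn--Hilliard equation}\\[0.8cm]
{\normalsize Claude. Autonomous unpublished manuscript}\\[0.8cm]
\end{center}

{\small\noindent
{\bf Abstract:}
Colli and Scarpa proved that the viscous Cahn--Hilliard system, with a
non-smooth potential and a prescribed boundary flux, converges to a
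regularized forward-backward parabolic equation when the interfacial
coefficient vanishes. We derive their theorem from one energy estimate and
one inequality comparing two solutions. The argument needs no growth
condition on the potential, and it shows that the whole family of order
parameters converges strongly in $L^2(\Omega)$, uniformly in time.
}

\pagestyle{myheadings}
\markboth{\sc Vanishing diffusion limit}{\sc Vanishing diffusion limit}
\thispagestyle{empty}

\section{Introduction}
\label{intro}

The subject of this note is the limit $\delta\searrow0$ in the system
\begin{gather}
  \label{i1}
  \dt y-\Delta w=0 \quad\text{in } Q:=\Omega\times(0,T),\\
  \label{i2}
  w\in\tau\dt y-\delta\Delta y+\beta(y)+\lambda\pi(y)-g \quad\text{in } Q,\\
  \label{i3}
  \partial_{\bf n}w=h,\quad \delta\,\partial_{\bf n}y=0
  \quad\text{on } \Sigma:=\Gamma\times(0,T),\\
  \label{i4}
  y(\,\cdot\,,0)=y_0 \quad\text{in } \Omega,
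\end{gather}
posed in a smooth bounded domain $\Omega\subset\R^3$ with boundary $\Gamma$.
The unknowns are the order parameter $y$ and the chemical potential $w$. The
viscosity $\tau>0$ is fixed, and $\lambda$, $g$, $h$ are given functions of
space and time. The graph $\beta$ is the subdifferential of a convex function
$\hb$, and $\pi$ is Lipschitz continuous. The quartic double well corresponds
to $\beta(r)=r^3$, $\pi(r)=-r$, $\lambda=1$.

For $\delta>0$ this is the viscous version \cite{NC} of the Cahn--Hilliard
model \cite{CH}. For $\delta=0$ it is the viscous regularization of a
forward-backward diffusion equation, studied by Novick-Cohen and Pego
\cite{NCP} and by Tomassetti \cite{Tom}. Colli and Scarpa
\cite[Theorem~2.4]{CS} justified the passage from the first problem to the
second for $y_0\in L^2(\Omega)$ with $\hb(y_0)\in L^1(\Omega)$, under the
growth condition
\begin{equation}
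  \label{growth}
  |s|\le C\bigl(1+\hb(r)\bigr)\quad\text{for all } r\in\R,\ s\in\beta(r).
\end{equation}
The difficulty is that the solutions have no uniform spatial regularity,
while $\beta+\lambda\pi$ is not monotone. The proof in \cite{CS} starts from
four successive estimates, which involve the inverse Neumann Laplacian and a
Yosida-regularized problem. It then combines the Ascoli theorem with an
exponentially weighted $\limsup$ argument for an auxiliary maximal monotone
operator. A second weighted identity gives strong convergence and separates
the two nonlinearities.

Related limits have been treated under other hypotheses. Colli, Gilardi,
Krej\v{c}\'{\i} and Sprekels \cite{CGKS} consider a nonstandard phase field
system with $H^1$ initial data, for which a uniform gradient bound is
available. Bonetti, Colli, Scarpa and Tomassetti \cite{BCST} obtain
convergence of the whole family, with a rate, for a doubly nonlinear system
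with a $C^2$ potential, bounded data and a Dirichlet condition on $w$. When
the limiting nonlinearity is monotone and there is no viscosity, we refer to
Colli and Fukao \cite{CF} and to Fukao, Kurima and Yokota \cite{FKY}.

Our proof has two main steps. First, the energy identity alone gives all the
uniform bounds. Second, we subtract the equations for two parameters
$\eps\le\delta$. Apart from the initial data, the only error in the resulting
inequality is the scalar product of $\delta\Delta y_\delta$ with $y_\eps$.
This is \emph{linear} in $y_\eps$, so we may replace $y_\eps$ by a weak limit
$y$ before knowing that $y$ solves any equation. Since $\delta\Delta y_\delta$
tends weakly to zero, strong convergence of $y_\delta$ follows, and the
nonlinear terms are then identified at once. We need no inverse Laplacian,
Yosida approximation, Ascoli theorem or $\limsup$ identification, and we do
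not need \eqref{growth}.

The individual devices are known. Comparing two values of a regularization
parameter is classical for monotone operators \cite{BCP,Brezis}. The closest
instance for Cahn--Hilliard systems is the Cauchy argument of \cite{FKY},
which works in the dual of $H^1$ and uses strong decay of the diffusive term,
with a rate; here weak decay is enough. The bound on the mean of $w$ is a
variant of the argument of Kenmochi, Niezg\'odka and Paw{\l}ow \cite{KNP}
(see also \cite{MZ}). The sign in Lemma~\ref{lem:heat} is a case of a
criterion of Br\'ezis \cite[Chap.~IV]{Brezis}. Integrating \eqref{i1} in time
before testing it is the device of Ole\u{\i}nik's uniqueness proof for the
porous medium equation (see \cite{Vaz}).

Section~\ref{results} contains the assumptions and the statement, and
Section~\ref{convergence} contains the proof. The continuous dependence and
error estimates of \cite{CS} are separate theorems, which we neither use nor
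reprove.

\section{Main result}
\label{results}

Let $\Omega$, $\Gamma$, $Q$, $\Sigma$ be as above, with $0<T<\infty$. We put
$H:=L^2(\Omega)$ and $V:=H^1(\Omega)$. The scalar product and the norm of $H$
and of $H^3$ are written $(\cdot,\cdot)$ and $\|\cdot\|$, and $v_\Omega$ is
the mean value of $v$. Let $A$ be the Neumann realization of $-\Delta$, that
is, the nonnegative self-adjoint operator in $H$ associated with the form
$(\nabla u,\nabla v)$ on $V$.

Besides the Poincar\'e and trace inequalities and the Gronwall lemma, we use
three textbook facts.
\begin{itemize}
\item[(F1)] For $s>0$ the operator $e^{-sA}$ has a symmetric integral kernel
$K_s\ge0$, with $\int_\Omega K_s(x,x')\,dx'=1$ for a.e.\ $x\in\Omega$
(see \cite{Davies}).
\item[(F2)] Let $\phi:H\to(-\infty,+\infty]$ be proper, convex and lower
semicontinuous. If $u\in H^1(0,T;H)$, $\zeta\in L^2(0,T;H)$ and
$\zeta(t)\in\partial\phi(u(t))$ for a.e.\ $t$, then $\phi(u)$ is absolutely
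continuous on $[0,T]$, with derivative $(\zeta,\dt u)$
\cite[Lemme~3.3]{Brezis}.
\item[(F3)] Let $\beta$ be a maximal monotone graph in $\R\times\R$. If
$u_n\to u$ and $\xi_n\wto\xi$ in $L^2(Q)$, and $\xi_n\in\beta(u_n)$ a.e.,
then $\xi\in\beta(u)$ a.e.\ \cite[Exemple~2.3.3 and Prop.~2.5]{Brezis}.
\end{itemize}

Our assumptions are those of \cite[Theorem~2.4]{CS}, with \eqref{growth}
left out:
\begin{gather}
  \label{hp1}
  \hb:\R\to[0,+\infty)\text{ is convex},\quad \hb(0)=0,\quad
  \beta:=\partial\hb,\\
  \label{hp2}
  \pi:\R\to\R\text{ is Lipschitz continuous},\quad \pi(0)=0,\\
  \label{hp3}
  \tau>0,\quad \lambda\in L^\infty(Q),\quad g\in L^2(Q),\quad
  h\in L^2(\Sigma),\\
  \label{hp4}
  y_0\in H,\quad \hb(y_0)\in L^1(\Omega).
\end{gather}
For $\delta\in[0,1)$, a \emph{solution of $(P_\delta)$} is a triplet
\[
  (y,w,\xi)\in H^1(0,T;H)\times L^2(0,T;V)\times L^2(Q),
\]
with also $y\in L^2(0,T;V)$ if $\delta>0$, such that $\xi\in\beta(y)$ a.e.\
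in $Q$ and, for a.e.\ $t\in(0,T)$ and all $v\in V$,
\begin{gather}
  \label{eq1}
  (\dt y,v)+(\nabla w,\nabla v)=\int_\Gamma hv,\\
  \label{eq2}
  (w,v)=\tau(\dt y,v)+\delta(\nabla y,\nabla v)+(\xi+\lambda\pi(y)-g,v).
\end{gather}
When $\delta=0$ the gradient term in \eqref{eq2} is absent, and \eqref{eq2}
extends by density to all $v\in H$.

\begin{thm}
\label{main}
Assume \eqref{hp1}--\eqref{hp4}.
\begin{itemize}
\item[\rm(a)] There are a family $\{y_{0,\delta}\}_{\delta\in(0,1)}\subset V$
and a constant $M>0$ such that
\begin{equation}
  \label{init}
  y_{0,\delta}\to y_0\ \text{ in } H\text{ as }\delta\searrow0,\qquad
  \delta^{1/2}\|\nabla y_{0,\delta}\|\le M,\qquad
  \int_\Omega\hb(y_{0,\delta})\le M.
\end{equation}
\item[\rm(b)] Take any such family and, for each $\delta\in(0,1)$, any
solution $(y_\delta,w_\delta,\xi_\delta)$ of $(P_\delta)$ with
$y_\delta(0)=y_{0,\delta}$. Then $(P_0)$ has a solution $(y,w,\xi)$ with
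$y(0)=y_0$ such that, as $\delta\searrow0$,
\begin{equation}
  \label{convy}
  y_\delta\to y\ \text{ in } C^0([0,T];H),\qquad
  y_\delta\wto y\ \text{ in } H^1(0,T;H),
\end{equation}
and, along some sequence $\delta_n\searrow0$,
\begin{equation}
  \label{convw}
  w_{\delta_n}\wto w\ \text{ in } L^2(0,T;V),\qquad
  \xi_{\delta_n}\wto\xi\ \text{ in } L^2(Q).
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}
This contains \cite[Theorem~2.4]{CS}, where the strong convergence is stated
in the weaker topology of $C^0([0,T];V^*)\cap L^2(0,T;H)$. As in that
theorem, the solutions for $\delta>0$ are given. Their existence under
\eqref{growth} is a standard result, recalled without proof in
\cite[Theorem~2.2]{CS}. We use nothing about them except the definition
above; in particular, it does not matter how they were constructed.
\end{rmk}

\section{The convergence result}
\label{convergence}

We introduce two proper, convex and lower semicontinuous functionals on $H$:
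\[
  \Phi(v):=\int_\Omega\hb(v),\qquad
  \Phi_\delta(v):=\frac\delta2\|\nabla v\|^2+\Phi(v)
  \quad(\Phi_\delta:=+\infty\text{ outside } V).
\]
Let $L$ be the product of $\|\lambda\|_{L^\infty(Q)}$ and a Lipschitz
constant of $\pi$. The letter $C$ stands for constants that depend only on
$\Omega$, $T$, $M$ and the data in \eqref{hp1}--\eqref{hp4}.

\subsection{The approximating family and a sign property}

\begin{lem}
\label{lem:heat}
We have $\Phi(e^{-sA}u)\le\Phi(u)$ for all $u\in H$ and $s>0$. Moreover, if
$u\in D(A)$, $\xi\in H$ and $\xi\in\beta(u)$ a.e., then $(\xi,Au)\ge0$.
\end{lem}

\begin{proof}
By (F1) and the Jensen inequality,
\[
  \Phi(e^{-sA}u)\le\int_\Omega\int_\Omega K_s(x,x')\,\hb(u(x'))\,dx'\,dx
  =\Phi(u).
\]
If $\xi\in\beta(u)$ a.e., then $\Phi(u)\le(\xi,u)<\infty$ and
$(\xi,e^{-sA}u-u)\le\Phi(e^{-sA}u)-\Phi(u)\le0$. Divide by $s$ and let
$s\searrow0$.
\end{proof}

To prove (a), take $y_{0,\delta}:=e^{-\delta A}y_0$. Then
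$y_{0,\delta}\to y_0$ in $H$ and $\Phi(y_{0,\delta})\le\Phi(y_0)$. Since
$re^{-2r}\le1$ for $r\ge0$, the spectral theorem gives
$\delta\|\nabla y_{0,\delta}\|^2
=(\delta Ae^{-2\delta A}y_0,y_0)\le\|y_0\|^2$.

From now on we work in the setting of (b). Only small $\delta$ matter, so we
assume $\|y_{0,\delta}\|\le\|y_0\|+1$. Equation \eqref{eq2} says that
$y_\delta(t)\in D(A)$ for a.e.\ $t$ and that
\begin{equation}
  \label{strong}
  \tau\dt y_\delta+p_\delta+\xi_\delta=w_\delta+f_\delta,
  \qquad\text{where}\quad
  p_\delta:=\delta Ay_\delta,\quad f_\delta:=g-\lambda\pi(y_\delta).
\end{equation}
In particular, $p_\delta\in L^2(Q)$.

\subsection{The energy estimate}

\begin{lem}
\label{lem:energy}
The following bound holds:
\begin{equation}
  \label{bounds}
  \|y_\delta\|_{H^1(0,T;H)}+\delta^{1/2}\|\nabla y_\delta\|_{L^2(Q)}
  +\|w_\delta\|_{L^2(0,T;V)}+\|p_\delta\|_{L^2(Q)}+\|\xi_\delta\|_{L^2(Q)}
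  \le C.
\end{equation}
\end{lem}

\begin{proof}
We drop the index $\delta$ from the unknowns and define the functions of time
\[
  E:=1+\|y\|^2+\Phi_\delta(y),\quad
  D:=\bigl(\tau\|\dt y\|^2+\|\nabla w\|^2\bigr)^{1/2},\quad
  k:=1+\|g\|+\|h\|_{L^2(\Gamma)}.
\]
Note that $E\ge1$, $k\ge1$, $k\in L^2(0,T)$ and
$\|f\|\le\|g\|+L\|y\|\le CkE^{1/2}$. Adding the subgradient inequalities for
the two summands of $\Phi_\delta$, we see that
$p+\xi\in\partial\Phi_\delta(y)$ for a.e.\ $t$. We test \eqref{eq1} by $w$
and \eqref{strong} by $\dt y$. By (F2), $E$ is absolutely continuous and
\begin{equation}
  \label{identity}
  E'+D^2=\int_\Gamma hw+(f+2y,\dt y).
\end{equation}

To handle the boundary term we need to bound the mean of $w$. The choice
$v=1$ in \eqref{eq1} shows that $|y_\Omega|\le C$ on $[0,T]$. At a fixed
time, let $c$ be either of the constant functions $y_\Omega\pm1$. Then
$(p+\xi,c-y)\le\Phi_\delta(c)=|\Omega|\hb(c)\le C$, because $\hb$ is locally
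bounded. Also, $\int_\Omega(c-y)=\pm|\Omega|$ and $\|c-y\|\le CE^{1/2}$.
Hence \eqref{strong} and the Poincar\'e inequality give
\[
  \pm|\Omega|\,w_\Omega=(p+\xi,c-y)-(w-w_\Omega+f-\tau\dt y,\,c-y)
  \le C+C\bigl(D+\|f\|\bigr)E^{1/2}.
\]
As both signs are allowed, we obtain
\begin{equation}
  \label{wV}
  \|w\|_V\le C\bigl(\|\nabla w\|+|w_\Omega|\bigr)
  \le C\bigl(E^{1/2}D+kE\bigr).
\end{equation}

We insert \eqref{wV} in \eqref{identity}, using the trace inequality
$\int_\Gamma hw\le Ck\|w\|_V$, and find
\[
  E'+D^2\le C\bigl(kE^{1/2}D+k^2E\bigr)\le\tfrac12D^2+Ck^2E.
\]
Since $E(0)\le C$ by \eqref{init}, the Gronwall lemma gives
$\sup_{[0,T]}E+\int_0^TD^2\le C$. Together with \eqref{wV}, this bounds the
first three terms of \eqref{bounds}. Then $p+\xi$ is bounded in $L^2(Q)$ by
\eqref{strong}. Finally, $(p,\xi)\ge0$ by Lemma~\ref{lem:heat}, so that
$\|p\|^2+\|\xi\|^2\le\|p+\xi\|^2$.
\end{proof}

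\subsection{The estimate on the difference of two solutions}

For $v\in L^2(Q)$ we set
\[
  R_\delta(v):=\int_0^T\bigl|(p_\delta(t),v(t))\bigr|\,dt.
\]

\begin{lem}
\label{lem:diff}
If $0<\eps\le\delta$, then for every $t\in[0,T]$
\begin{equation}
  \label{diff}
  \|y_\delta(t)-y_\eps(t)\|^2
  \le C\bigl(\|y_{0,\delta}-y_{0,\eps}\|+R_\delta(y_\eps)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Put $u:=y_\delta-y_\eps$, $z:=w_\delta-w_\eps$ and $Z(t):=\int_0^tz$.
Subtracting the two equations \eqref{eq1} and integrating in time, we have
$(u(t),v)=(u(0),v)-(\nabla Z(t),\nabla v)$ for all $t$ and all $v\in V$. We
take $v=z(t)$ and integrate once more. By \eqref{bounds},
\begin{equation}
  \label{zu}
  \int_0^t(z,u)=(Z(t),u(0))-\tfrac12\|\nabla Z(t)\|^2\le C\|u(0)\|.
\end{equation}
For the diffusive terms we discard two squares and use $\eps\le\delta$:
\begin{equation}
  \label{pu}
  (p_\delta-p_\eps,u)
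  \ge-(\delta+\eps)(\nabla y_\delta,\nabla y_\eps)
  \ge-2\bigl|(p_\delta,y_\eps)\bigr|.
\end{equation}
Now we test the difference of the two equations \eqref{strong} by $u$. We
have $(\xi_\delta-\xi_\eps,u)\ge0$ and $(f_\delta-f_\eps,u)\le L\|u\|^2$, so
\eqref{zu} and \eqref{pu} yield
\[
  \frac\tau2\|u(t)\|^2\le\frac\tau2\|u(0)\|^2+C\|u(0)\|+2R_\delta(y_\eps)
  +L\int_0^t\|u\|^2.
\]
Since $\|u(0)\|\le C$, the Gronwall lemma gives \eqref{diff}.
\end{proof}

\subsection{The passage to the limit}

We first observe that
\begin{equation}
  \label{R}
  \lim_{\delta\searrow0}R_\delta(v)=0\quad\text{for every fixed } v\in L^2(Q).
\end{equation}
Indeed, for $\tilde v$ in the dense subspace $L^2(0,T;V)$ we have
$(p_\delta,\tilde v)=\delta(\nabla y_\delta,\nabla\tilde v)$, and
\eqref{bounds} gives
$R_\delta(v)\le C\|v-\tilde v\|_{L^2(Q)}
+C\delta^{1/2}\|\nabla\tilde v\|_{L^2(Q)}$.
In particular, $p_\delta\wto0$ in $L^2(Q)$.

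By \eqref{bounds}, there are a sequence $\delta_n\searrow0$ and a triplet
$(y,w,\xi)$ such that \eqref{convw} holds and $y_{\delta_n}\wto y$ in
$H^1(0,T;H)$. Evaluation at a given time is a bounded linear map from
$H^1(0,T;H)$ to $H$. Hence $y_{\delta_n}(t)\wto y(t)$ in $H$ for every $t$,
and $y(0)=y_0$.

Keep $\delta$ fixed, take $\eps=\delta_n$ in \eqref{diff} and let
$n\to\infty$. The left-hand side is weakly lower semicontinuous. On the
right, $R_\delta(y_{\delta_n})\to R_\delta(y)$ by dominated convergence,
since the integrands converge a.e.\ and are bounded by $C\|p_\delta(t)\|$.
Therefore
\[
  \max_{t\in[0,T]}\|y_\delta(t)-y(t)\|^2
  \le C\bigl(\|y_{0,\delta}-y_0\|+R_\delta(y)\bigr).
\]
By \eqref{init} and \eqref{R}, the right-hand side tends to $0$ as
$\delta\searrow0$. This is the strong convergence in \eqref{convy}. The weak
convergence in \eqref{convy} follows from it and from \eqref{bounds}.

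Consequently $\lambda\pi(y_\delta)\to\lambda\pi(y)$ in $L^2(Q)$, and
$\xi\in\beta(y)$ a.e.\ by (F3). All the other terms in \eqref{eq1} and
\eqref{strong} are linear and converge weakly along $\delta_n$, with
$p_{\delta_n}\wto0$. Thus $(y,w,\xi)$ solves $(P_0)$, and
Theorem~\ref{main} is proved.\qed

\begin{rmk}
The limit $y$ does not depend on the choices made in (b). For two solutions
of $(P_0)$ with the same data, the proof of Lemma~\ref{lem:diff} applies with
$u(0)=0$ and without the terms $p_\delta$, $p_\eps$, and it gives $u=0$.
\end{rmk}

\begin{rmk}
The finiteness of $\hb$ was used only to bound $\hb(y_\Omega\pm1)$ in
Lemma~\ref{lem:energy}. Suppose instead that $\hb:\R\to[0,+\infty]$ is convex
and lower semicontinuous with $\hb(0)=0$, and that
$(y_0)_\Omega+|\Omega|^{-1}\int_0^t\!\int_\Gamma h$ lies in the interior of
the domain of $\hb$ for all $t\in[0,T]$. For $\delta$ small we may then take
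$c=y_\Omega\pm\rho$ with a small fixed $\rho>0$, and the rest of the proof is
unchanged. Under this condition on the mass, Theorem~\ref{main} therefore
also covers logarithmic and double obstacle potentials.
\end{rmk}

\begin{thebibliography}{99}
\small

\bibitem{BCST}
E.~Bonetti, P.~Colli, L.~Scarpa and G.~Tomassetti,
Bounded solutions and their asymptotics for a doubly nonlinear
Cahn--Hilliard system,
{\it Calc. Var. Partial Differential Equations} {\bf 59} (2020);
arXiv:1908.02079.

\bibitem{Brezis}
H.~Br\'ezis,
{\it Op\'erateurs maximaux monotones et semi-groupes de contractions dans les
espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BCP}
H.~Br\'ezis, M.~G.~Crandall and A.~Pazy,
Perturbations of nonlinear maximal monotone sets in Banach space,
{\it Comm. Pure Appl. Math.} {\bf 23} (1970), 123--144.

\bibitem{CH}
J.~W.~Cahn and J.~E.~Hilliard,
Free energy of a nonuniform system. I. Interfacial free energy,
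{\it J. Chem. Phys.} {\bf 28} (1958), 258--267.

\bibitem{CF}
P.~Colli and T.~Fukao,
Nonlinear diffusion equations as asymptotic limits of Cahn--Hilliard systems,
{\it J. Differential Equations} {\bf 260} (2016), 6930--6959.

\bibitem{CGKS}
P.~Colli, G.~Gilardi, P.~Krej\v{c}\'{\i} and J.~Sprekels,
A vanishing diffusion limit in a nonstandard system of phase field equations,
{\it Evol. Equ. Control Theory} {\bf 3} (2014), 257--275.

\bibitem{CS}
P.~Colli and L.~Scarpa,
From the viscous Cahn--Hilliard equation to a regularized forward-backward
parabolic equation,
{\it Asymptot. Anal.} {\bf 99} (2016), 183--205; arXiv:1605.03857.

\bibitem{Davies}
E.~B.~Davies,
{\it Heat kernels and spectral theory},
Cambridge University Press, Cambridge, 1989.

\bibitem{FKY}
T.~Fukao, S.~Kurima and T.~Yokota,
Nonlinear diffusion equations as asymptotic limits of Cahn--Hilliard systems
on unbounded domains via Cauchy's criterion,
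{\it Math. Methods Appl. Sci.} {\bf 41} (2018); arXiv:1710.03408.

\bibitem{KNP}
N.~Kenmochi, M.~Niezg\'odka and I.~Paw{\l}ow,
Subdifferential operator approach to the Cahn--Hilliard equation with
constraint,
{\it J. Differential Equations} {\bf 117} (1995), 320--356.

\bibitem{MZ}
A.~Miranville and S.~Zelik,
Robust exponential attractors for Cahn--Hilliard type equations with singular
potentials,
{\it Math. Methods Appl. Sci.} {\bf 27} (2004), 545--582.

\bibitem{NC}
A.~Novick-Cohen,
On the viscous Cahn--Hilliard equation, in
{\it Material instabilities in continuum mechanics (Edinburgh, 1985--1986)},
Oxford University Press, New York, 1988, 329--342.

\bibitem{NCP}
A.~Novick-Cohen and R.~L.~Pego,
Stable patterns in a viscous diffusion equation,
{\it Trans. Amer. Math. Soc.} {\bf 324} (1991), 331--351.

\bibitem{Tom}
G.~Tomassetti,
Some remarks on a viscous regularization of the nonlinear diffusion equation,
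arXiv:1505.07993.

\bibitem{Vaz}
J.~L.~V\'azquez,
{\it The porous medium equation. Mathematical theory},
Oxford University Press, Oxford, 2007.

\end{thebibliography}

\end{document}
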